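\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\let\ve=\varepsilon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
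\newcommand{\tF}{\widetilde{\mathcal{F}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The isotropic-nematic energy expansion]{A short proof of the isotropic-nematic energy expansion with anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Wang and Zhang determined the first two terms of the minimal Landau-de Gennes energy at the isotropic-nematic transition when $L_2<0$: a surface tension proportional to $\sqrt{L_1+\frac23L_2}$, and an elastic energy with homeotropic anchoring on the interface. We give a short, self-contained proof of both terms. The lower bounds come from the polar decomposition of the order tensor and a first variation of the least area. The interface need not be strictly stable.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background of the problem}

A diffuse interface between two phases is often modeled by an energy $\int(\frac12|\nabla u|^2+\ve^{-2}F(u))$ whose potential has two wells of equal depth. As $\ve\to0$, the leading term of the minimum is proportional to the least area of an interface \cite{MM,Mod,St,FT}. If the wells are manifolds, a term of order one records how $u$ varies within them. This term was identified by Lin-Pan-Wang \cite{LPW}.

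For liquid crystals the unknown takes values in the space $\cQ$ of symmetric trace-free $3\times3$ matrices, and the Landau-de Gennes energy is
\begin{gather*}
\cF_\ve(\QQ)=\int_\Omega\Big(F_e(\nabla\QQ)+\frac1{\ve^2}F_b(\QQ)\Big)\ud x,\\
F_e=\frac{L_1}2|\nabla\QQ|^2+\frac{L_2}2|\nabla\cdot\QQ|^2,\qquad
F_b=\frac a2|\QQ|^2-\frac b3\tr\QQ^3+\frac c4|\QQ|^4 .
\end{gather*}
At the transition temperature, $a=cs_+^2/3$ and $b=3cs_+$ with $c,s_+>0$. The wells are then the isotropic state $0$ and the nematic manifold
\[
\cN=\{s_+(\nn\otimes\nn-\tfrac13\II):\ \nn\in\mathbb S^2\}.
\]

From a one-dimensional ansatz, de Gennes \cite{dG} predicted that for $L_2<0$ the director is normal to the interface and the surface tension is $c_*\beta_L$, where
\[
\beta_L=\sqrt{L_1+\tfrac23L_2},\qquad c_*=\frac{s_+^3\sqrt c}{9\sqrt3}.
\]
The one-dimensional problem was analyzed in \cite{PWZZ}. In three dimensions, Lin-Wang \cite{LW} obtained a two-term expansion for Ericksen's model, and Lin-Wang-Zhang \cite{LWZ}, building on \cite{LPW,LW}, obtained it for $\cF_\ve$. For the dynamics, see \cite{FWZZ,LL} when $L_2=0$ and \cite{DRW} when $L_2<0$. Our purpose is to give a simpler proof of the two theorems of \cite{LWZ}.

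\subsection{Statement of the main results}

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain whose boundary $\Sigma$ is divided by a smooth closed curve $\Sigma^0$ into open sets $\Sigma^\pm$. Let $\Gamma$ be a smooth compact embedded surface with boundary $\Sigma^0$ and interior in $\Omega$. It divides $\Omega$ into open sets $\Omega^\pm$ with $\partial\Omega^\pm=\Sigma^\pm\cup\Gamma$. We denote by $\nu_\Gamma$ its unit normal pointing into $\Omega^+$, and put
\[
|\Gamma|=\cH^2(\Gamma),\qquad \NN=s_+(\nu_\Gamma\otimes\nu_\Gamma-\tfrac13\II).
\]
We assume that $\Gamma$ is \emph{area minimizing}, in the sense that
\begin{equation}\label{min}
\cH^2(\Omega\cap\partial^*G)+\int_\Sigma|\chi_G-\chi_{\Sigma^+}|\ge|\Gamma|
\end{equation}
for all sets $G\subset\Omega$ of finite perimeter. The left side is the area of a competing surface spanning $\Sigma^0$. We call $\Gamma$ \emph{unique} if equality holds only for $G=\Omega^+$.

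The boundary data are $\BB_\ve=s_\ve\EE_\ve$, with $s_\ve\in H^1(\Sigma)$ and $\EE_\ve:\Sigma\to\cN$. Let $H^1_{\BB_\ve}$ be the set of maps in $H^1(\Omega,\cQ)$ with trace $\BB_\ve$, and let $F^*_\ve$ be the infimum of $\cF_\ve$ on it. The hypotheses for the leading order are the following.
\begin{itemize}
\item[(A1)] $s_\ve\to\chi_{\Sigma^+}$ in $L^2(\Sigma)$, and $\int_\Sigma\big(\ve|\nabla_\Sigma s_\ve|^2+\ve^{-1}s_\ve^2(1-s_\ve)^2\big)\le M_0$.
\item[(A2)] $|s_\ve|\le M_0$, and $\EE_\ve$ has an extension $\hat\EE_\ve\in H^1(\Omega,\cN)$ with $\hat\EE_\ve=\NN$ on $\Gamma$ and $\ve\int_\Omega|\nabla\hat\EE_\ve|^2\to0$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $-\frac32L_1<L_2<0$, and assume {\rm(A1)} and {\rm(A2)}. Then
\[
\lim_{\ve\to0}\ve F_\ve^*=c_*\beta_L|\Gamma|.
\]
\end{theorem}

For the next order, let $\Gamma$ meet $\Sigma$ transversally. Let $d\in C^\infty(\overline\Omega)$ agree near $\Gamma$ with the signed distance to a smooth continuation of $\Gamma$ across $\Sigma^0$, and satisfy $\pm d>0$ on $\Omega^\pm\cup\Sigma^\pm$. The optimal profile is
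\[
S(z)=\big(1+\exp(-s_+\sqrt{c/3}\,z/\beta_L)\big)^{-1}.
\]
We replace (A2) by the following condition.
\begin{itemize}
\item[(B)] $\EE_\ve\to\EE$ in $H^1(\Sigma,\cN)$, where $\EE=\NN$ on $\Sigma^0$, and
\[
\|s_\ve-S(d/\ve)\|^2_{L^2(\Sigma)}+\|\EE_\ve-\EE\|_{L^2(\Sigma)}^2=o(\ve).
\]
\end{itemize}

\begin{theorem}\label{thm2}
Let $-\frac32L_1<L_2<0$, let $\Gamma$ be unique and transversal to $\Sigma$, and assume {\rm(A1)} and {\rm(B)}. Then
\[
\lim_{\ve\to0}\Big(F^*_\ve-\frac{c_*\beta_L}{\ve}|\Gamma|\Big)=D_*:=\inf_{\PP\in\cA}\int_{\Omega^+}F_e(\nabla\PP)\ud x,
\]
where $\cA=\{\PP\in H^1(\Omega^+,\cN):\ \PP=\EE\text{ on }\Sigma^+,\ \PP=\NN\text{ on }\Gamma\}$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{LWZ}. In the second, strict stability of $\Gamma$ is dropped, and the conditions (A$1^*$), (A$2^*$) of \cite{LWZ} are replaced by the weaker (A1), (B); see the Appendix. We have made three points in the statements precise.

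(i) The function $s_\ve$ is measured in units of $s_+$, since $\EE_\ve$ already contains that factor. The factor $\frac12$ in $F_e$ is missing from the displayed formula for $D_*$ in \cite{LWZ}, but present in the proof there.

(ii) The bound on $s_\ve$ in (A2) is used in \cite[Section 3.1]{LWZ}. Transversality is used in \cite[Section 4.1]{LWZ}, to estimate the area of the transition strip on $\Sigma$. We need the former only in Theorem \ref{thm1} and the latter only in Theorem \ref{thm2}.

(iii) The signed distance has to be continued smoothly past the edge of $\Gamma$. For orthogonal contact one may equally use $\pm\dist(\cdot,\Gamma)$. For oblique contact that choice can make the expansion false, as an example in the Appendix shows.
\end{remark}

In \cite{LWZ} the lower bounds use a quasi-distance on $\cQ$, the projection onto $\cN$, an estimate of $F_b$ by the distance to $\cN$, a selection of good level sets, and compactness in SBV. The upper bounds are quoted from \cite{LW}. Three observations replace these steps.

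First, the modulus $|\QQ|$ alone carries the whole surface energy. Splitting $\nabla\QQ$ into its radial and angular parts gives one inequality, \eqref{master}, which serves at both orders. The limit map and its boundary values are then found by an integration by parts.

Second, the surface energy must be bounded below with an error $o(1)$, where \cite[Proposition 4.1]{LWZ} allows a bounded error. It is enough that the least area be differentiable when the boundary curve is displaced, and this follows from uniqueness alone.

Third, the boundary values of a test map can be corrected additively in a layer of width $o(\ve)$. Such a layer carries no energy in the limit, so no interpolation within $\cN$ is required.

Several ingredients come from earlier work and are reproved below. From \cite{LWZ} we take the div-curl identity, the bound \eqref{bulk}, and the idea that anchoring expresses the absence of a singular part in the symmetrized curl. Inequality \eqref{master} uses the Modica-Mortola argument \cite{MM,Mod}. The polar splitting imitates the variables of Ericksen's model in \cite{LW}, and related splittings appear in \cite{LL,Liu}. The product form of the test maps and the cancellation due to the symmetry of the profile are in \cite{LPW,LW}. Lemma \ref{lem:area} is an envelope argument in the manner of Danskin \cite{Dan}, and differentiability of the isoperimetric function has a similar role in Leoni-Murray \cite{LM}.

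Section 2 decomposes the energy and collects the tools. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. The Appendix only compares hypotheses.

\section{Preliminaries}

Replace $\QQ$ by $\QQ/s_+$ and $\ve$ by $\beta_L\ve/(s_+\sqrt{c/3})$, and divide the energy by $s_+^2\beta_L^2$. This preserves the form of both theorems, so we may assume
\[
s_+=1,\quad c=3,\quad\beta_L=1,\quad c_*=\tfrac19,\quad S'=S(1-S).
\]
We put $\ell=-L_2/3>0$. Constants $C$ do not depend on $\ve$.

\subsection{Decomposition of the energy}
Let $\cC\QQ$ be the symmetric part of the matrix $M_{ij}=\epsilon_{ikl}\partial_kQ_{lj}$, and let $\xi\wedge\PP$ be the symmetric part of $\epsilon_{ikl}\xi_kP_{lj}$. Thus $\cC(\sigma\PP)=\sigma\,\cC\PP+\nabla\sigma\wedge\PP$ for scalar $\sigma$. If $\PP=\nn\otimes\nn-\frac13\II$, then $\xi\wedge\PP$ is the symmetric part of $(\xi\times\nn)\otimes\nn$, so
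\begin{equation}\label{symbol}
|\xi\wedge\PP|^2=\tfrac12|\xi\times\nn|^2 .
\end{equation}

Set $\cD(\nabla\QQ)=\partial_kQ_{il}\partial_lQ_{ik}-|\nabla\cdot\QQ|^2$. Then $|M|^2=|\nabla\QQ|^2-|\nabla\cdot\QQ|^2-\cD(\nabla\QQ)$. Since $\tr\QQ=0$, we have $\epsilon_{ijm}M_{ij}=\partial_jQ_{mj}$, so the skew part of $M$ has squared norm $\frac12|\nabla\cdot\QQ|^2$. This proves the identity of \cite{LWZ},
\[
|\nabla\QQ|^2=|\cC\QQ|^2+\tfrac32|\nabla\cdot\QQ|^2+\cD(\nabla\QQ),
\]
and hence
\begin{equation}\label{divcurl}
F_e(\nabla\QQ)=\tfrac12|\nabla\QQ|^2+\ell|\cC\QQ|^2+\ell\,\cD(\nabla\QQ).
\end{equation}

For smooth $\QQ$ we have $\cD(\nabla\QQ)=\partial_k(Q_{il}\partial_lQ_{ik}-Q_{ik}\partial_lQ_{il})$. On a Lipschitz domain $O$ with outer normal $\nu$, it follows that
\begin{equation}\label{null}
\int_O\cD(\nabla\QQ)=\int_{\partial O}\omega(\QQ),\qquad \omega(\QQ)=Q_{il}(\nu_k\partial_l-\nu_l\partial_k)Q_{ik}.
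\end{equation}
Only tangential derivatives occur in $\omega$. By density, $\int_\Omega\cD(\nabla\QQ)$ therefore takes a single value $\cB_\ve$ on $H^1_{\BB_\ve}$, and on this set
\begin{equation}\label{tilde}
\cF_\ve=\tF_\ve+\ell\cB_\ve,\qquad
\tF_\ve(\QQ):=\int_\Omega\Big(\frac12|\nabla\QQ|^2+\ell|\cC\QQ|^2+\frac1{\ve^2}F_b(\QQ)\Big).
\end{equation}

Now write $\QQ=u\UU$ with $u=\sqrt{3/2}\,|\QQ|$, taking $\UU=0$ where $u=0$, and define
\[
\bA=\nabla\QQ-\UU\otimes\nabla u,\qquad \Phi(u)=\int_0^u6t(1-t)_+\ud t\in[0,1].
\]
The discriminant of the characteristic polynomial of $\QQ$ is $\frac12|\QQ|^6-3(\tr\QQ^3)^2\ge0$. Hence $\tr\QQ^3\le\frac29u^3$, with equality only if $u=0$ or $\UU\in\cN$. Therefore
\begin{equation}\label{bulk}
F_b(\QQ)\ge\tfrac13u^2(1-u)^2,
\end{equation}
and $F_b$ vanishes exactly on $\{0\}\cup\cN$. Also, $F_b(\sigma\PP)=\frac13\sigma^2(1-\sigma)^2$ for $\sigma\in\mathbb R$ and $\PP\in\cN$.

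\begin{lemma}
Every $\QQ\in H^1(\Omega,\cQ)$ satisfies
\begin{equation}\label{master}
\tF_\ve(\QQ)\ge\frac1{9\ve}\int_\Omega|\nabla\Phi(u)|+\int_\Omega\Big(\frac12|\bA|^2+\ell|\cC\QQ|^2\Big).
\end{equation}
\end{lemma}
\begin{proof}
Where $u>0$ we have $|\UU|^2=\frac23$ and $\partial_ju=\frac32\UU:\partial_j\QQ$. Hence $|\nabla\QQ|^2=\frac23|\nabla u|^2+|\bA|^2$, and all three terms vanish a.e.\ on $\{u=0\}$. By \eqref{bulk},
\[
\frac13|\nabla u|^2+\frac1{\ve^2}F_b(\QQ)\ge\frac2{3\ve}u|1-u||\nabla u|\ge\frac1{9\ve}|\nabla\Phi(u)|.\qedhere
\]
\end{proof}

\subsection{The area functional}
For $v\in BV(\Omega,[0,1])$ and measurable $g:\Sigma\to[0,1]$, let
\[
J(v,g)=|Dv|(\Omega)+\int_\Sigma|v-g|.
\]
We use three standard facts \cite{AFP,Giu}. Bounded sets of $BV(\Omega)$ are precompact in $L^1(\Omega)$; the functional $J(\cdot,g)$ is lower semicontinuous in $L^1(\Omega)$; and
\begin{equation}\label{coarea}
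J(v,g)=\int_0^1J(\chi_{\{v>t\}},\chi_{\{g>t\}})\ud t.
\end{equation}
In particular, \eqref{min} gives
\begin{equation}\label{Jmin}
J(v,\chi_{\Sigma^+})\ge|\Gamma|.
\end{equation}

\begin{lemma}\label{lem:strict}
Let $\Gamma$ be unique and $J(v_j,\chi_{\Sigma^+})\to|\Gamma|$. Then $v_j\to\chi_{\Omega^+}$ in $L^1(\Omega)$, the traces converge to $\chi_{\Sigma^+}$ in $L^1(\Sigma)$, and
\begin{equation}\label{resh}
\int_\Omega f\Big(x,\frac{Dv_j}{|Dv_j|}\Big)\ud|Dv_j|\to\int_\Gamma f(x,\nu_\Gamma)\qquad\text{for all }f\in C(\overline\Omega\times\mathbb S^2).
\end{equation}
\end{lemma}
\begin{proof}
Every $L^1$ limit point gives equality in \eqref{Jmin}, so it equals $\chi_{\Omega^+}$ by \eqref{coarea} and uniqueness. Consequently $\liminf|Dv_j|(\Omega)\ge|\Gamma|$. Thus the boundary term of $J$ tends to zero and $|Dv_j|(\Omega)\to|D\chi_{\Omega^+}|(\Omega)$. Reshetnyak's theorem \cite[Theorem 2.39]{AFP} states that integrals of the form \eqref{resh} converge whenever the measures converge weakly$^*$ and their total masses converge.
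\end{proof}

\subsection{Two elementary estimates}
The function $\rho=(\Phi\circ S)'=6(S')^2$ is an even probability density, decreasing exponentially in $|z|$. Let $\theta(z)=\int_{|z|}^\infty y\rho(y)\ud y$, which is bounded and vanishes at infinity. If $g\in H^1(-\delta,\delta)$ and $g(0)=0$, then $|g(t)|^2\le t\int_0^t|g'|^2$. Fubini's theorem gives the Hardy-type inequality
\begin{equation}\label{hardy}
\frac1{\ve^2}\int_{-\delta}^\delta\rho(t/\ve)|g|^2\ud t\le\int_{-\delta}^\delta\theta(t/\ve)|g'|^2\ud t.
\end{equation}

Next, let $\pi$ be the nearest-point projection onto $\Sigma$. For $g\in H^1(\Sigma)$ and small $h>0$, put $g^h(x)=(1-\dist(x,\Sigma)/h)_+\,g(\pi x)$. This extension vanishes outside the layer $\Omega_h=\{x\in\Omega:\dist(x,\Sigma)<h\}$. In normal coordinates one reads off
\begin{equation}\label{layer}
\int_\Omega|g^h|^p\le Ch\int_\Sigma|g|^p\quad(p=2,4),\qquad
\int_\Omega|\nabla g^h|^2\le C\int_\Sigma\Big(h|\nabla_\Sigma g|^2+\frac{|g|^2}h\Big).
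\end{equation}

\section{The leading order}
By \eqref{tilde}, Theorem \ref{thm1} follows once we show that $\ve\inf\tF_\ve\to|\Gamma|/9$ and $\ve\cB_\ve\to0$.

\subsection{Lower bound}
If $\QQ\in H^1_{\BB_\ve}$, then $\Phi(u)$ has trace $\Phi(|s_\ve|)$. By \eqref{master}, \eqref{Jmin} and (A1),
\[
9\ve\tF_\ve(\QQ)\ge|\Gamma|-\int_\Sigma\big|\Phi(|s_\ve|)-\chi_{\Sigma^+}\big|=|\Gamma|-o(1).
\]

\subsection{Upper bound}
Let $d_0=\pm\dist(\cdot,\Gamma)$ in $\Omega^\pm$, and let $\mu_\ve=\ve^{-1}\rho(d_0/\ve)\ud x$. The set $\{|d_0|<t\}$ has volume at most $2t|\Gamma|+Ct^2$, so
\begin{equation}\label{mass}
\mu_\ve(\Omega)\le\int_0^\infty(-\rho'(z))(2z|\Gamma|+C\ve z^2)\ud z=|\Gamma|+O(\ve).
\end{equation}
Put $S_\ve=S(d_0/\ve)$ and $w=s_\ve-S_\ve|_\Sigma$. Let $W_\ve$ be the extension $w^h$ with $h=\ve$, and take
\[
\QQ_\ve=(S_\ve+W_\ve)\hat\EE_\ve\in H^1_{\BB_\ve}.
\]
By (A1) and dominated convergence, $\int_\Sigma(\ve^2|\nabla_\Sigma w|^2+w^2)\to0$. Hence $\int_\Omega(\ve|\nabla W_\ve|^2+\ve^{-1}W_\ve^2)\to0$ by \eqref{layer}. Since $W_\ve$ is uniformly bounded, (A2) now gives
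\[
\sqrt\ve\,\big(\nabla\QQ_\ve-\hat\EE_\ve\otimes\nabla S_\ve\big)\to0,\qquad
\frac{\sqrt{3F_b(\QQ_\ve)}-S_\ve(1-S_\ve)}{\sqrt\ve}\to0\qquad\text{in }L^2(\Omega).
\]
By \eqref{mass}, $\sqrt\ve|\nabla S_\ve|=S_\ve(1-S_\ve)/\sqrt\ve$ is bounded in $L^2(\Omega)$. The quadratic form $\cD$ vanishes on $\hat\EE_\ve\otimes\nabla S_\ve$, so $\ve\cB_\ve\to0$. Likewise,
\[
\ve\tF_\ve(\QQ_\ve)=\frac19\mu_\ve(\Omega)+\frac\ell6\int_\Omega|\nabla d_0\wedge\hat\EE_\ve|^2\ud\mu_\ve+o(1).
\]

It remains to show that the last integral tends to zero. Fix a compact set $K\subset\Gamma\cap\Omega$ and a thin tube $V=\{p+t\nu_\Gamma(p):p\in K,\ |t|<\delta\}\subset\Omega$. On each normal segment $\nabla d_0=\nu_\Gamma(p)$ is constant, and $\nabla d_0\wedge\hat\EE_\ve$ vanishes at $t=0$ by \eqref{symbol}. By \eqref{hardy}, the integral over $V$ is at most $C\ve\int_\Omega|\nabla\hat\EE_\ve|^2\to0$. Since $\mu_\ve(V)\to\cH^2(K)$, \eqref{mass} and \eqref{symbol} bound the integral over $\Omega\setminus V$ by $\frac12\cH^2(\Gamma\setminus K)+o(1)$. Letting $K$ exhaust $\Gamma\cap\Omega$ proves Theorem \ref{thm1}.\qed

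\section{The next order}
We now assume the hypotheses of Theorem \ref{thm2}, and write $S_\ve=S(d/\ve)$ and $w_\ve=s_\ve-S_\ve|_\Sigma$. We extend $\NN$ smoothly to $\overline\Omega$ as $\nabla d\otimes\nabla d-\frac13|\nabla d|^2\II$.

Choose $Y\in C_c^\infty(\mathbb R^3,\mathbb R^3)$ tangent to $\Sigma$, and $\delta>0$, so that $Y\cdot\nabla d=|\nabla d|=1$ on $\{|d|\le2\delta\}$. Such a field exists locally by transversality, and globally by a partition of unity. Its flow $\Psi_t$ preserves $\Omega$ and $\Sigma$. For $|t|\le\delta$ it maps $\Gamma$ onto $\{d=t\}$ and $\{d>0\}$ onto $\{d>t\}$.

Thus $(p,t)\mapsto\Psi_t(p)$ gives smooth product coordinates on $\{|d|\le\delta\}$. Outside this set, $\rho(d/\ve)$ and $S_\ve-\chi_{\{d>0\}}$ are exponentially small. In these coordinates we find
\begin{equation}\label{strip}
\int_\Sigma\rho(d/\ve)\le C\ve,\qquad\int_{\Omega_h}\rho(d/\ve)\le Ch\ve.
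\end{equation}
Moreover, \eqref{hardy} and dominated convergence give
\begin{equation}\label{hardy2}
\frac1{\ve^2}\int_\Omega\rho(d/\ve)|g|^2\to0\qquad\text{if }g\in H^1(\Omega),\ g=0\text{ on }\Gamma,
\end{equation}
and the same holds with $(\Sigma,\Sigma^0)$ in place of $(\Omega,\Gamma)$. Finally, $w_\ve^4\le C(w_\ve^2+s_\ve^2(1-s_\ve)^2)$, so (A1), (B) and \eqref{strip} imply
\begin{equation}\label{w}
\int_\Sigma|w_\ve|^2=o(\ve),\qquad\int_\Sigma|w_\ve|^4\le C\ve,\qquad\int_\Sigma|\nabla_\Sigma w_\ve|^2\le\frac C\ve.
\end{equation}

\subsection{The area term and the boundary term}
Define
\[
\alpha(t)=\cH^2(\Psi_t(\Gamma)),\qquad m(t)=\inf_GJ(\chi_G,\chi_{\{d>t\}}),
\]
where $G\subset\Omega$ ranges over sets of finite perimeter.

\begin{lemma}\label{lem:area}
The functions $\alpha$ and $m$ are differentiable at $0$, and
\[
\int_{|\ve z|<\delta}\alpha(\ve z)\rho(z)\ud z=|\Gamma|+o(\ve),\qquad
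\int_{\mathbb R}m(\ve z)\rho(z)\ud z=|\Gamma|+o(\ve).
\]
\end{lemma}
\begin{proof}
Let $f(x,n)=\nabla\cdot Y-n\cdot(\nabla Y)n$. For any rectifiable surface $Z$ with unit normal $n$, the area formula gives
\begin{equation}\label{var}
\cH^2(\Psi_t(Z))=\int_Z\big(1+tf(x,n)+O(t^2)\big)\ud\cH^2,
\end{equation}
with $O(t^2)$ independent of $Z$. Taking $Z=\Gamma$ and $\kappa=\int_\Gamma f(x,\nu_\Gamma)$, we obtain
\[
m(t)\le\alpha(t)=|\Gamma|+\kappa t+O(t^2)\qquad(|t|\le\delta).
\]

For the reverse bound, choose $G_t$ so that $\Psi_t(G_t)$ attains $m(t)$ up to $t^2$. Let $Z_t$ be the union of $\Omega\cap\partial^*G_t$ and the part of $\Sigma$ where the trace of $\chi_{G_t}$ differs from $\chi_{\Sigma^+}$. Diffeomorphisms preserve reduced boundaries and traces up to null sets. Hence
\[
\cH^2(Z_t)=J(\chi_{G_t},\chi_{\Sigma^+})\ge|\Gamma|,\qquad\cH^2(\Psi_t(Z_t))\le m(t)+t^2.
\]
By \eqref{var}, $\cH^2(Z_t)\to|\Gamma|$ as $t\to0$, so $\int_{Z_t}f\to\kappa$ by Lemma \ref{lem:strict}. Using \eqref{var} again, we get $m(t)\ge|\Gamma|+\kappa t-o(|t|)$. Thus $m'(0)=\alpha'(0)=\kappa$.

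Since $0\le m\le\cH^2(\Sigma)$, we have $|m(t)-m(0)|\le C|t|$ for all $t$. By dominated convergence and the evenness of $\rho$,
\[
\int_{\mathbb R}\frac{m(\ve z)-m(0)}\ve\rho(z)\ud z\to\kappa\int_{\mathbb R}z\rho(z)\ud z=0.
\]
The same argument applies to $\alpha\chi_{(-\delta,\delta)}$.
\end{proof}

\begin{lemma}\label{lem:null}
We have $\cB_\ve\to\cB_*:=\int_{\Sigma^+}\omega(\EE)$, and $\int_{\Omega^+}\cD(\nabla\PP)=\cB_*$ for every $\PP\in\cA$.
\end{lemma}
\begin{proof}
Since $W^{1,4/3}(\Sigma)\subset H^{1/2}(\Sigma)\subset L^4(\Sigma)$, formula \eqref{null} on $\Omega$ extends by density to $H^1$ maps with trace in $W^{1,4/3}(\Sigma)$. This includes the trace $s_\ve\EE_\ve$. We have $\omega(s\EE)=s^2\omega(\EE)$, because $E_{il}E_{ik}$ is symmetric in $k,l$. By \eqref{w} and (B), $s_\ve^2\to\chi_{\Sigma^+}$ and $\omega(\EE_\ve)\to\omega(\EE)$ in $L^2(\Sigma)$. This proves the first claim.

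Extend $\PP$ by $\NN$ to $\Omega^-$. The extension is in $H^1(\Omega)$, and its trace is in $H^1(\Sigma)$ because $\EE=\NN$ on $\Sigma^0$. Subtracting \eqref{null} on $\Omega^-$ from \eqref{null} on $\Omega$ gives
\[
\int_{\Omega^+}\cD(\nabla\PP)=\cB_*-\int_\Gamma\omega(\NN).
\]
With $\nu=\nu_\Gamma$ we have $\omega(\NN)=\nu_l(\nu_k\partial_l-\nu_l\partial_k)\nu_k=-\operatorname{div}_\Gamma\nu$, which vanishes since $\Gamma$ is minimal.
\end{proof}

Put $\tF_0(\PP)=\int_{\Omega^+}(\frac12|\nabla\PP|^2+\ell|\cC\PP|^2)$. By \eqref{divcurl} and Lemma \ref{lem:null}, $D_*=\ell\cB_*+\inf_\cA\tF_0$. In view of \eqref{tilde}, Theorem \ref{thm2} follows from the next two propositions.

\subsection{Refined lower bound}
\begin{proposition}
Let $\QQ_\ve\in H^1_{\BB_\ve}$ satisfy $\tF_\ve(\QQ_\ve)-|\Gamma|/(9\ve)\to\Lambda<+\infty$ along a sequence $\ve\to0$. Then a subsequence converges in $L^2(\Omega)$ to $\PP\chi_{\Omega^+}$, where $\PP\in\cA$ and $\tF_0(\PP)\le\Lambda$.
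\end{proposition}
\begin{proof}
Define $u_\ve,\UU_\ve,\bA_\ve$ from $\QQ_\ve$ as in Section 2, and let $\phi_\ve=\Phi(u_\ve)$. We pass to subsequences freely.

\emph{Step 1: the surface energy.} Substituting $t=\Phi(S(z))$ in \eqref{coarea} and using Lemma \ref{lem:area}, we get
\[
J(\phi_\ve,\Phi(S_\ve))\ge\int_{\mathbb R}m(\ve z)\rho(z)\ud z=|\Gamma|+o(\ve).
\]
The function $s\mapsto\Phi(|s|)$ has a Lipschitz derivative. By \eqref{strip}, \eqref{w} and the Cauchy-Schwarz inequality, the boundary term of $J$ therefore satisfies
\[
\int_\Sigma\big|\Phi(|s_\ve|)-\Phi(S_\ve)\big|\le C\int_\Sigma\big(S'(d/\ve)|w_\ve|+w_\ve^2\big)=o(\ve).
\]
Hence $\int_\Omega|\nabla\phi_\ve|\ge|\Gamma|-o(\ve)$, and \eqref{master} gives
\begin{equation}\label{rest}
\limsup_{\ve\to0}\int_\Omega\Big(\frac12|\bA_\ve|^2+\ell|\cC\QQ_\ve|^2\Big)\le\Lambda.
\end{equation}
It also gives $J(\phi_\ve,\chi_{\Sigma^+})\to|\Gamma|$, so Lemma \ref{lem:strict} applies to $\phi_\ve$.

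\emph{Step 2: compactness.} The function $\lambda(u)=\Phi(u)/u$ is bounded and Lipschitz, with $\lambda(1)=1$. The maps $\PP_\ve=\lambda(u_\ve)\QQ_\ve=\phi_\ve\UU_\ve$ are uniformly bounded, and
\begin{equation}\label{chain}
\nabla\PP_\ve=\UU_\ve\otimes\nabla\phi_\ve+\lambda(u_\ve)\bA_\ve
\end{equation}
is bounded in $L^1$. So $\PP_\ve$ converges in $L^2(\Omega)$ to some $\PP$. We have $|u-\Phi(u)|\le u|1-u|$ and $\int_\Omega F_b(\QQ_\ve)\le C\ve$. By \eqref{bulk}, it follows that $\QQ_\ve\to\PP$ in $L^2$ and a.e. Fatou's lemma gives $F_b(\PP)=0$. Since $\phi_\ve\to\chi_{\Omega^+}$, we conclude that $\PP\in\cN$ a.e.\ in $\Omega^+$ and $\PP=0$ a.e.\ in $\Omega^-$.

\emph{Step 3: the gradient and the trace on $\Sigma^+$.} By \eqref{rest}, $\bA_\ve\rightharpoonup\bA$ in $L^2$. As $\lambda(u_\ve)\to1$ boundedly a.e.\ in $\Omega^+$, also $\lambda(u_\ve)\bA_\ve\rightharpoonup\bA$ in $L^2(\Omega^+)$. Let $\zeta\in C^1(\overline\Omega)$ vanish on $\Gamma$. Then $\int_\Omega|\zeta||\nabla\phi_\ve|\to0$ by \eqref{resh}, and the trace $\lambda(|s_\ve|)s_\ve\EE_\ve$ of $\PP_\ve$ tends to $\EE$ in $L^1(\Sigma^+)$. Multiply \eqref{chain} by $\zeta$, integrate by parts in $\Omega^+$, and let $\ve\to0$:
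\[
\int_{\Omega^+}(\PP\,\partial_j\zeta+\zeta\bA_j)=\int_{\Sigma^+}\zeta\,\EE\,\nu_j,\qquad j=1,2,3.
\]
Thus $\PP\in H^1(\Omega^+)$, $\nabla\PP=\bA$ in $\Omega^+$, and $\PP=\EE$ on $\Sigma^+$.

\emph{Step 4: anchoring.} Let $\PP^+$ be the trace of $\PP|_{\Omega^+}$ on $\Gamma$. Since $\QQ_\ve\to\PP$ in $L^2$,
\[
\cC\QQ_\ve\to\chi_{\Omega^+}\,\cC(\PP|_{\Omega^+})+(\nu_\Gamma\wedge\PP^+)\,\cH^2|_\Gamma
\]
as distributions in $\Omega$. By \eqref{rest} the convergence is weak in $L^2$, so the surface term vanishes. By \eqref{symbol} this means $\PP^+=\NN$. Hence $\PP\in\cA$, and weak lower semicontinuity in \eqref{rest} gives $\tF_0(\PP)\le\Lambda$.
\end{proof}

\subsection{Refined upper bound}
\begin{proposition}
For every $\PP\in\cA$ there are $\QQ_\ve\in H^1_{\BB_\ve}$ with
\[
\tF_\ve(\QQ_\ve)\le\frac{|\Gamma|}{9\ve}+\tF_0(\PP)+o(1).
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the test map.} Extend $\PP$ by $\NN$ to $\Omega^-$. Then $\PP\in H^1\cap L^\infty(\Omega)$, and $\PP\in\cN$ where $d>-\delta$. By the coarea formula, up to exponentially small errors,
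\[
\tF_\ve(S_\ve\PP)=\frac1{9\ve}\int_{|\ve z|<\delta}\alpha(\ve z)\rho(z)\ud z
+\int_\Omega\Big(\frac12S_\ve^2|\nabla\PP|^2+\ell\,|S_\ve\cC\PP+\nabla S_\ve\wedge\PP|^2\Big).
\]
Here $\nabla S_\ve\wedge\PP=\nabla S_\ve\wedge(\PP-\NN)$ tends to zero in $L^2$ by \eqref{hardy2}. Lemma \ref{lem:area} and dominated convergence give
\begin{equation}\label{ansatz}
\tF_\ve(S_\ve\PP)=\frac{|\Gamma|}{9\ve}+\tF_0(\PP)+o(1).
\end{equation}

\emph{Step 2: the boundary values.} On $\Sigma$ we have
\[
\BB_\ve-S_\ve\PP=w_\ve\EE_\ve+\GG_\ve,\qquad\GG_\ve=S_\ve(\EE_\ve-\PP).
\]
The map $\EE-\PP\in H^1(\Sigma)$ vanishes on $\Sigma^+$, and $S^2\le\rho$ on $(-\infty,0]$. So (B) and \eqref{hardy2} on $\Sigma$ give $\int_\Sigma|\GG_\ve|^2=o(\ve)$. Since $\GG_\ve$ is bounded, and by \eqref{strip}, it satisfies all three estimates in \eqref{w}.

Choose $h=h_\ve$ with $h=o(\ve)$ and $\int_\Sigma(w_\ve^2+|\GG_\ve|^2)=o(h)$. By \eqref{layer}, the quantity
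\[
I_\ve(g)=\int_\Omega\Big(|\nabla g|^2+\frac{|g|^2+|g|^4}{\ve^2}\Big)
\]
tends to zero for $g=w_\ve^h$ and for $g=\GG_\ve^h$. Let $\tilde\EE_\ve$ be the harmonic extension of $\EE_\ve$. It is bounded in $L^\infty(\Omega)$ and in $H^{3/2}(\Omega)\subset W^{1,3}(\Omega)$, so
\[
\|w_\ve^h\nabla\tilde\EE_\ve\|_{L^2}\le C\|w_\ve^h\|_{L^6}\le C\|w_\ve^h\|_{H^1}\to0.
\]
Thus $\RR_\ve=w_\ve^h\tilde\EE_\ve+\GG_\ve^h$ satisfies $I_\ve(\RR_\ve)\to0$, and $\QQ_\ve=S_\ve\PP+\RR_\ve$ belongs to $H^1_{\BB_\ve}$.

The quartic polynomial $F_b$ vanishes to second order on the compact set $\{0\}\cup\cN$. Hence $F_b\le C(r^2+r^4)$, where $r$ is the distance to that set, and $r(\QQ_\ve)\le CS'(d/\ve)+|\RR_\ve|$. The integrand of $\tF_\ve$ is nonnegative and $\RR_\ve=0$ outside $\Omega_h$. Therefore
\[
\tF_\ve(\QQ_\ve)\le\tF_\ve(S_\ve\PP)+C\int_{\Omega_h}\Big(\frac{\rho(d/\ve)}{\ve^2}+|\nabla\PP|^2\Big)+CI_\ve(\RR_\ve).
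\]
The integral tends to zero by \eqref{strip}, because $h=o(\ve)$. Together with \eqref{ansatz}, this proves the proposition and Theorem \ref{thm2}.
\end{proof}

\section{Appendix}

\subsection{The boundary data of \cite{LWZ}}
The profile conditions of \cite{LWZ} are written for $s_+=1$ and $c=3$. As in \cite{LW}, from which they are adapted, $\gamma\in(\frac12,1)$ and the profile is truncated at $R=\ve^{\gamma-1}$, that is, at distance $\ve^\gamma$ from $\Gamma$. The function $S_R:[-R,R]\to[0,1]$ satisfies $S_R(-z)=1-S_R(z)$, $S_R(R)=1$ and
\[
|S_R'(z)|\le Ce^{-|z|/\beta_L},\qquad
\int_{-R}^R\big(\beta_L^2(S_R')^2+S_R^2(1-S_R)^2\big)\le\frac{\beta_L}3+Ce^{-R/\beta_L}.
\]
Extend $S_R$ by $0$ and $1$, and put $v_\ve=s_\ve-S_R(d/\ve)$. Conditions (A$1^*$) and (A$2^*$) imply that $\EE_\ve\to\EE$ in $H^1(\Sigma)$ and
\[
\|v_\ve\|_{L^2}=O(\ve),\qquad\|\nabla_\Sigma v_\ve\|^2_{L^2}=o(\ve^{-\gamma}),\qquad\|\EE_\ve-\EE\|_{L^2}=o(\ve^\gamma).
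\]

We check (A1) and (B). Since $\int2\beta_LS_R'S_R(1-S_R)=\beta_L/3$, we have $\beta_LS_R'-S_R(1-S_R)\to0$ in $L^2(\mathbb R)$. As $S_R(0)=\frac12$, Gronwall's inequality gives $S_R\to S$ locally uniformly. The tails are uniformly exponential, so $\|S_R-S\|_{L^2(\mathbb R)}\to0$. In the coordinates of Section 4 this gives $\|S_R(d/\ve)-S(d/\ve)\|^2_{L^2(\Sigma)}=o(\ve)$, and (B) follows. The exponential bounds also give (A1) for $S_R(d/\ve)$. It persists after adding $v_\ve$, since $\|v_\ve\|_{L^4}^4\le C\|v_\ve\|^2_{L^2}\|v_\ve\|_{H^1}^2=o(\ve)$ on the surface $\Sigma$.

If $\Gamma$ meets $\Sigma$ orthogonally, then $d_0/d\to1$ as one approaches $\Sigma^0$ within $\Sigma$. Hence $\|S_R(d_0/\ve)-S_R(d/\ve)\|^2_{L^2(\Sigma)}=o(\ve)$, and data prepared with $d_0=\pm\dist(\cdot,\Gamma)$ are covered as well.

\subsection{The choice of the signed distance}
Use the normalization of Section 2. Let $\Omega$ be the unit ball, let $\Gamma$ be the disc $\{x_3=\sin\vartheta\}$ with $0<\vartheta<\pi/2$, and let $\Omega^+$ be the cap above it. Take $\EE_\ve=\EE=e_3\otimes e_3-\frac13\II$, so that $D_*=0$.

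By \eqref{symbol}, the map $S(d_0/\ve)\EE$ has energy density $\rho(d_0/\ve)(1+\frac34\ell\sin^2\psi)/(9\ve^2)$, where $\psi$ is the angle between $\nabla d_0$ and $e_3$. For small $t>0$, the set $\{d_0=t\}$ is a disc of area $|\Gamma|-\cH^1(\Sigma^0)\,t\tan\vartheta+O(t^2)$. The set $\{d_0=-t\}$ consists of a translate of $\Gamma$ and a piece of the torus of radius $t$ about $\Sigma^0$, on which $\psi$ runs from $0$ to $\vartheta+O(t)$. Hence
\[
\cF_\ve(S(d_0/\ve)\EE)=\frac{|\Gamma|}{9\ve}+\frac{\theta(0)\cH^1(\Sigma^0)}9\Big(\int_0^\vartheta\big(1+\tfrac34\ell\sin^2\psi\big)\ud\psi-\tan\vartheta\Big)+o(1).
\]
The constant term is negative for $\vartheta$ near $\pi/2$. Replacing $S$ by the explicit profile $S_R$ from the appendix of \cite{LWZ} changes the energy by an exponentially small amount. So the expansion can fail for data prepared with $d_0$, and this is why Theorem \ref{thm2} is stated with $d$.

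\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{Dan} J. M. Danskin, \emph{The theory of max-min, with applications}, SIAM J. Appl. Math. 14 (1966), 641--664.
\bibitem{dG} P. G. de Gennes, \emph{Short range order effects in the isotropic phase of nematics and cholesterics}, Mol. Cryst. Liq. Cryst. 12 (1971), 193--214.
\bibitem{DRW} H. Dong, S. Ren and W. Wang, \emph{On the asymptotic limit for the dynamic isotropic-nematic phase transition with anisotropic elasticity}, arXiv:2508.18800.
\bibitem{FWZZ} M. Fei, W. Wang, P. Zhang and Z. Zhang, \emph{On the isotropic-nematic phase transition for the liquid crystal}, Peking Math. J. 1 (2018), 141--219.
\bibitem{FT} I. Fonseca and L. Tartar, \emph{The gradient theory of phase transitions for systems with two potential wells}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 89--102.
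\bibitem{Giu} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.
\bibitem{LL} T. Laux and Y. Liu, \emph{Nematic-isotropic phase transition in liquid crystals: a variational derivation of effective geometric motions}, Arch. Ration. Mech. Anal. 241 (2021); arXiv:2010.07786.
\bibitem{LM} G. Leoni and R. Murray, \emph{Second-order $\Gamma$-limit for the Cahn-Hilliard functional}, Arch. Ration. Mech. Anal. 219 (2016); arXiv:1503.07272.
\bibitem{LPW} F. Lin, X.-B. Pan and C. Wang, \emph{Phase transition for potentials of high-dimensional wells}, Comm. Pure Appl. Math. 65 (2012), 833--888.
\bibitem{LW} F. Lin and C. Wang, \emph{Isotropic-nematic phase transition and liquid crystal droplets}, Comm. Pure Appl. Math. 76 (2023); arXiv:2009.11487.
\bibitem{LWZ} F. Lin, W. Wang and Z. Zhang, \emph{Asymptotic limit for the isotropic-nematic problem with anisotropic elasticity}, arXiv:2608.20701.
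\bibitem{Liu} Y. Liu, \emph{Phase transition of anisotropic Ginzburg-Landau equation}, arXiv:2111.15061.
\bibitem{Mod} L. Modica, \emph{The gradient theory of phase transitions and the minimal interface criterion}, Arch. Ration. Mech. Anal. 98 (1987), 123--142.
\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.
\bibitem{PWZZ} J. Park, W. Wang, P. Zhang and Z. Zhang, \emph{On minimizers for the isotropic-nematic interface problem}, Calc. Var. Partial Differential Equations 56 (2017).
\bibitem{St} P. Sternberg, \emph{The effect of a singular perturbation on nonconvex variational problems}, Arch. Ration. Mech. Anal. 101 (1988), 209--260.
\end{thebibliography}
\end{document}
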